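\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp asymptotics for the Hall ratio of Mycielski graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hall ratio $\rho(G)$ is a lower bound for the fractional chromatic number $\chi_f(G)$, and in general the two can be arbitrarily far apart. For the Mycielski graphs $M_k$, the value $\chi_f(M_k)=\sqrt{2k}+o(1)$ has been known since 1995, but it has been open whether $\chi_f(M_k)/\rho(M_k)$ is bounded. We prove that even the \emph{difference} of the two parameters tends to zero, and we determine its order of magnitude:
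$$\chi_f(M_k)-\rho(M_k)=\Theta\left(\frac{\log k}{\sqrt{k}}\right).$$
In particular, $\rho(M_k)=\sqrt{2k}+o(1)$. It follows that iterating Mycielski's construction closes the gap between $\chi_f$ and $\rho$, whichever graph one starts from.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fractional chromatic number} $\chi_f(G)$ of a graph $G$ is the least $r$ for which some random independent set of $G$ contains each vertex with probability at least $1/r$. By linear programming duality,
\begin{equation}\tag{W}
\chi_f(G)=\max_{w}\frac{w(V(G))}{\alpha_w(G)},
\end{equation}
where $w$ ranges over the non-zero functions $V(G)\to[0,\infty)$ and $\alpha_w(G)$ is the largest weight of an independent set. Allowing only the weights $0$ and $1$ gives the \emph{Hall ratio}
$$\rho(G)=\max_{\emptyset\neq S\subseteq V(G)}\frac{|S|}{\alpha(G[S])}\le\chi_f(G).$$

How much is lost by this restriction? Johnson~\cite{johnson} asked whether the loss is at most a constant factor, and Harris~\cite{harris} conjectured that it is. Blumenthal et al.~\cite{blumenthal} refuted the conjecture, and Dvo\v{r}\'{a}k, Ossona de Mendez and Wu~\cite{dvorak} showed that $\chi_f$ is unbounded on graphs with $\rho\le 18$. Davies, Hatzel and Yepremyan~\cite{davies} recently lowered $18$ to $2+\varepsilon$. Steiner~\cite{steiner} proved that the largest value of $\chi_f/\rho$ on $n$ vertices is $(\log n)^{1-o(1)}$.

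These results do not decide what happens for the best-known sequence of triangle-free graphs with growing chromatic number. The \emph{Mycielskian} $\mu(G)$ of a graph $G$ is obtained by adding, for every $v\in V(G)$, a \emph{twin} $v'$ joined to the neighbors of $v$ in $G$, and then an \emph{apex} joined to all the twins. The \emph{Mycielski graphs}~\cite{mycielski} are $M_2=K_2$ and $M_k=\mu(M_{k-1})$. Larsen, Propp and Ullman~\cite{larsen} proved that
\begin{equation}\label{eq:lpu}
\chi_f(\mu(G))=\chi_f(G)+\frac{1}{\chi_f(G)}
\end{equation}
for every graph $G$ with an edge, so that $\chi_f(M_k)=\sqrt{2k}+o(1)$. Their optimal weights in (W) are very far from uniform, as are the weights used in~\cite{davies,steiner}. This makes $M_k$ a plausible candidate for an explicit separation.

Cropper, Gy\'{a}rf\'{a}s and Lehel~\cite{cropper} showed in 2006 that $\rho(M_k)\to\infty$, by embedding every triangle-free graph on $n$ vertices into $M_{n+O(1)}$. With Kim's Ramsey graphs~\cite{kim}, this gives $\rho(M_k)=\Omega(\sqrt{k/\log k})$, which is the limit of that approach by~\cite{aks}. The following question remained, and Steiner records it as open.

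\begin{problem}[cf.~\cite{cropper} and {\cite[Section~1]{steiner}}]\label{prob:myc}
Is $\chi_f(M_k)/\rho(M_k)$ bounded?
\end{problem}

Our first main result answers Problem~\ref{prob:myc} in a strong form. Not only does the ratio tend to $1$, but the difference tends to $0$. Moreover, although $M_k$ has $3\cdot2^{k-2}-1$ vertices, polynomially many of them suffice to witness this.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all sufficiently large $k$, some non-empty set $S$ of at most $k^{22}$ vertices of $M_k$ satisfies
$$\frac{|S|}{\alpha(M_k[S])}\ge\chi_f(M_k)-\frac{C\log k}{\sqrt{k}}.$$
In particular, $\rho(M_k)=\sqrt{2k}+O(\log k/\sqrt{k})$.
\end{theorem}

The starting graph $K_2$ plays no special role. One may equally start from any of the separating examples above, and the rate of convergence does not depend on its number of vertices.

\begin{corollary}\label{cor:general}
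For every graph $G$ with an edge and every $k\ge2$,
$$\chi_f(\mu^k(G))-\rho(\mu^k(G))=O\left(\frac{\chi_f(G)^2+\log k}{\sqrt{k}}\right),$$
where the implied constant is absolute.
\end{corollary}

Our second main result says that the error term in Theorem~\ref{thm:upper} has the right order.

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$, we have $\chi_f(M_k)-\rho(M_k)\ge\frac{\log k}{5\sqrt{k}}$.
\end{theorem}

One step of the construction raises $\chi_f(M_k)$ by about $1/\sqrt{2k}$. Thus the two theorems together say that the Hall ratio trails the fractional chromatic number by $\Theta(\log k)$ steps. Their scope is narrower than that of the general separation theorems: they settle the question for one classical construction, and do not improve the bounds of~\cite{steiner} for arbitrary graphs.

The proof of Theorem~\ref{thm:upper} rests on a robust version of~\eqref{eq:lpu}. We show that a set which is slightly too heavy to be independent spans edges of total weight at least $k^{-O(1)}$, even though individual weights can be exponentially small. We then spend $O(\log k)$ steps of the construction on splitting the heavy vertices, and sample vertices with probabilities proportional to their weights. The sample is analyzed by the container algorithm of Kleitman and Winston~\cite{kleitman}; Blais and Seth~\cite{blais} used containers for the closely related task of testing for large independent sets. For Theorem~\ref{thm:lower}, we show that a small vertex set cannot meet the classes of an optimal fractional coloring evenly, by bounding a second moment from below.

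\medskip

\paragraph*{\textbf{Notation and Terminology.}} Logarithms are natural unless a base is shown. We write $[k]=\{1,\ldots,k\}$ and $x_+=\max\{x,0\}$. For a graph $G$ with vertex weights $w$ and $X\subseteq V(G)$, let
$$w(X):=\sum_{v\in X}w(v),\qquad e_w(X):=\sum_{uv\in E(G[X])}w(u)w(v).$$
We use the following Chernoff bounds (see~\cite[Chapter~2]{janson}). If $Y$ is a sum of independent Bernoulli variables and has mean $\lambda$, then $\Pb[Y\le\lambda/2]\le e^{-\lambda/8}$ and $\Pb[Y\ge\lambda+x]\le e^{-x^2/(2\lambda+x)}$ for $x>0$.

\medskip

\paragraph*{\textbf{Organization.}} Section~\ref{sec:frac} describes an optimal weighting and an optimal fractional coloring of $M_k$, and proves the robust form of~\eqref{eq:lpu}. Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:general}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

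\section{Weights and fractional colorings}\label{sec:frac}

Write $a_k:=\chi_f(M_k)$. Put $p_1=p_2:=1$ and $p_j:=1/a_{j-1}$ for $j\ge3$. By~\eqref{eq:lpu}, we have $a_k=p_1+\dots+a_k\le k$ for $k\ge2$. Since $a_2=2$ and $a_j^2=a_{j-1}^2+2+a_{j-1}^{-2}$, also
\begin{equation}\label{eq:ak}
2k\le a_k^2\le 2k+\tfrac12\log k.
\end{equation}

We identify the vertices of $M_k$ with the non-empty sets $A\subseteq[k]$ such that $1\in A$ implies $2\in A$. The vertices of $M_2$ are $\{1,2\}$ and $\{2\}$. In passing from $M_{j-1}$ to $M_j$, the twin of $A$ is $A\cup\{j\}$ and the apex is $\{j\}$. By induction, sets with the same minimum are non-adjacent, and for $\min A<\min B$,
\begin{equation}\label{eq:adj}
AB\in E(M_k)\quad\Longleftrightarrow\quad A\cap B=\{\min B\}.
\end{equation}

Unfolding the proof of~\eqref{eq:lpu} in~\cite{larsen} gives the following two objects.

\begin{construction}\label{con:lpu}
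Fix $k\ge2$.
\begin{enumerate}
\item[(a)] For $A\in V(M_k)$, let
$$w_k(A):=\prod_{j\in A}p_j\prod_{\substack{\min A<j\le k\\ j\notin A}}(1-p_j).$$
\item[(b)] Choose $\ell\in[k]$ and $x_3,\ldots,x_k\in\{0,1\}$ independently, with $\Pb[\ell=j]=p_j/a_k$ and $\Pb[x_j=1]=p_j$. Define $J_j\subseteq V(M_j)$ for $\max\{\ell,2\}\le j\le k$ as follows. If $\ell\le2$, then $J_2$ consists of the vertex of $M_2$ with minimum $\ell$. If $\ell\ge3$, then $J_\ell:=\{v':v\in V(M_{\ell-1})\}$. For each later $j$, obtain $J_j$ from $J_{j-1}$ by adding the apex $\{j\}$ if $x_j=1$, and by adding the twins of all members of $J_{j-1}$ if $x_j=0$.
\end{enumerate}
\end{construction}

Thus $w_2\equiv1$. For $k\ge3$, the weight $w_{k-1}(v)$ is divided between $v$ and $v'$ in the proportions $1-p_k$ and $p_k$, and the apex receives weight $p_k$. Hence $0<w_k\le1$ and $w_k(V(M_k))=a_k$.

Each $J_j$ is independent, and
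\begin{equation}\label{eq:marginal}
\Pb[v\in J_j\mid\ell\le j]=\frac1{a_j}\qquad(2\le j\le k,\ v\in V(M_j)).
\end{equation}
To see this, note that $\Pb[\ell\le j]=a_j/a_k$, so the assertion is that $\Pb[\ell\le j,\,v\in J_j]=1/a_k$. This is clear for $j=2$. By induction, the probability is $1/a_k$ for a vertex of $M_{j-1}$, it is $(1-p_j)/a_k+p_j/a_k$ for a twin, and it is $p_ja_{j-1}/a_k$ for the apex.

Independent sets of $M_k$ have $w_k$-weight at most $1$. The next lemma strengthens this fact, and what matters later is that its constant is polynomial in $k$.

\begin{lemma}\label{lem:robust}
For all $k\ge2$ and $X\subseteq V(M_k)$, we have $(w_k(X)-1)_+^4\le k^{10}e_{w_k}(X)$.
\end{lemma}

\begin{proof}
We use auxiliary edge weights $m_k$. The edge of $M_2$ has weight $1$. For $k\ge3$, write $p:=p_k\le\frac12$ and let $z$ be the apex of $M_k$. For every edge $uv$ of $M_{k-1}$, set
$$m_k(uv):=(1-p)^2m_{k-1}(uv),\qquad m_k(u'v)=m_k(uv'):=p\,m_{k-1}(uv),$$
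and for every vertex $v$ of $M_{k-1}$, set $m_k(zv'):=p^2w_{k-1}(v)$. Let $m_k(X)$ be the total weight of the edges inside $X$.

\begin{claim}\label{cl:first}
Every $X\subseteq V(M_k)$ satisfies $(w_k(X)-1)_+^2\le k^2m_k(X)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:first}]
We use induction on $k$, the case $k=2$ being immediate. For $k\ge3$, let $X_0:=X\cap V(M_{k-1})$ and $X_1:=\{v\in V(M_{k-1}):v'\in X\}$.

Suppose first that $z\notin X$. By~\eqref{eq:marginal}, there is a random independent set $J$ of $M_{k-1}$ that contains each vertex with probability exactly $p$. Let
$$Y:=(X_0\setminus J)\cup(X_1\cap J).$$
Then $\Ex[w_{k-1}(Y)]=w_k(X)$. For an edge $uv$ of $M_{k-1}$, the events $u\in J$ and $v\in J$ are disjoint, so
$$\Pb[u,v\in Y]=(1-2p)\one[u,v\in X]+p\one[u',v\in X]+p\one[u,v'\in X].$$
As $1-2p\le(1-p)^2$, this gives $\Ex[m_{k-1}(Y)]\le m_k(X)$. Jensen's inequality and the induction hypothesis now yield
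$$(w_k(X)-1)_+^2\le\Ex\big[(w_{k-1}(Y)-1)_+^2\big]\le(k-1)^2m_k(X).$$

Now suppose that $z\in X$. Then
$$w_k(X)-1=(1-p)(w_{k-1}(X_0)-1)+p\,w_{k-1}(X_1).$$
Put $y_0:=(1-p)^2m_{k-1}(X_0)$ and $y_1:=p^2w_{k-1}(X_1)$, so that $y_0+y_1\le m_k(X)$. By the induction hypothesis and the bound $w_{k-1}(X_1)\le k-1$,
$$(w_k(X)-1)_+\le(k-1)\sqrt{y_0}+\sqrt{k-1}\sqrt{y_1}.$$
By Cauchy--Schwarz, the square of the right side is at most $k^2(y_0+y_1)$.
\end{proof}

\begin{claim}\label{cl:second}
We have $\displaystyle Q_k:=\sum_{uv\in E(M_k)}\frac{m_k(uv)^2}{w_k(u)w_k(v)}\le a_k^6$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:second}]
Clearly $Q_2=1$. For $k\ge3$, summing over the three kinds of edges gives
$$Q_k=\left((1-p)^2+\frac{2p}{1-p}\right)Q_{k-1}+p^2a_{k-1}.$$
The factor in front of $Q_{k-1}$ equals $1+p^2+\frac{2p^2}{1-p}\le1+5p^2$. Since $a_k=(1+p^2)a_{k-1}$, induction gives $Q_k\le(1+6p^2)a_{k-1}^6\le a_k^6$.
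\end{proof}

By Cauchy--Schwarz and Claim~\ref{cl:second}, we have $m_k(X)^2\le Q_ke_{w_k}(X)\le k^6e_{w_k}(X)$. Squaring the inequality of Claim~\ref{cl:first} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We want to sample vertices with probabilities equal to a large multiple of their weights, but some vertices are too heavy for this. These vertices turn out to induce a subgraph of bounded fractional chromatic number. As a result, logarithmically many further steps of the construction suffice to split all of them into light copies.

\begin{lemma}\label{lem:split}
Let $k$ be sufficiently large and $t:=\lceil22000\log k\rceil$. Then $M_{k+t}$ has an induced subgraph $H$ with weights $w:V(H)\to(0,k^{-20}]$ such that $w(V(H))=a_k$ and
$$(w(X)-1)_+^4\le k^{10}e_w(X)\qquad\text{for all }X\subseteq V(H).$$
\end{lemma}

\begin{proof}
Call $A\in V(M_k)$ \emph{heavy} if $w_k(A)>k^{-20}$. There are at most $k^{21}$ heavy vertices. In the product defining $w_k(A)$, each factor with index $j\ge3$ is at most $1-1/a_k$. Hence, if $\min A<k/2+1$, then $w_k(A)\le\exp(-(k/2-2)/a_k)$, and $A$ is not heavy by~\eqref{eq:ak}. If $\min A\ge k/2+1$, then $p_j\le k^{-1/2}$ for all $j\in A$, so $w_k(A)\le k^{-|A|/2}$. Therefore every heavy vertex has at most $40$ elements.

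Choose $R_1,\ldots,R_t\subseteq[k]$ by placing each element in each set independently with probability $1/40$, and let
$$I_r:=\{A\in V(M_k):A\cap R_r=\{\min A\}\}.$$
Each $I_r$ is independent. Indeed, if $A,B\in I_r$ and $\min A<\min B$, then $\min B\in R_r$, so $\min B\notin A$. A heavy vertex lies in $I_r$ with probability at least $\frac1{40}(\frac{39}{40})^{39}>\frac1{110}$, and so it lies in at least $200\log k$ of these sets in expectation. By the Chernoff bound, it lies in fewer than $100\log k$ of them with probability at most $k^{-25}$. We may therefore fix $I_1,\ldots,I_t$ so that each heavy vertex lies in at least $100\log k$ of them.

For $A\in V(M_k)$, put $T_A:=\{k+r:A\in I_r\}$. The \emph{copies} of $A$ are the vertices $A\cup T$ of $M_{k+t}$ with $T\subseteq T_A$. Let $H$ be the subgraph induced by the copies of all vertices. If $AB\in E(M_k)$, then $T_A\cap T_B=\emptyset$. By~\eqref{eq:adj}, a copy of $A$ and a copy of $B$ are thus adjacent if and only if $A$ and $B$ are. Define $w$ by dividing $w_k(A)$ equally among the copies of $A$. A heavy vertex has at least $2^{100\log k}\ge k^{20}$ copies, so all weights are at most $k^{-20}$.

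Finally, let $X\subseteq V(H)$. Choose one copy of each vertex of $M_k$, uniformly and independently, and let $Y$ be the set of vertices whose chosen copy lies in $X$. Then $\Ex[w_k(Y)]=w(X)$ and $\Ex[e_{w_k}(Y)]=e_w(X)$. The required inequality follows from Lemma~\ref{lem:robust} and Jensen's inequality.
\end{proof}

The next lemma applies to any graph. It converts a robust weighting with small weights into a $\{0,1\}$-weighting of almost the same quality.

\begin{lemma}\label{lem:sample}
Let $H$ be a graph with positive vertex weights $w$ of total $W\ge1$. Let $0<\varepsilon\le\frac14$, $0<\eta\le1$ and $n\ge3$, and suppose that
\begin{enumerate}
\item[(a)] $w(v)\le1/n$ for every vertex $v$,
\item[(b)] every $X\subseteq V(H)$ with $w(X)>1+\varepsilon$ contains a vertex $v$ such that $w(N_H(v)\cap X)\ge\eta$, and
\item[(c)] $\varepsilon^2n\ge20(W/\eta)\log(nW)$.
\end{enumerate}
Then some non-empty $S\subseteq V(H)$ with $|S|\le2nW$ satisfies $|S|/\alpha(H[S])\ge(1-4\varepsilon)W$.
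\end{lemma}

\begin{proof}
Fix an ordering of $V(H)$ and put $s:=W/\eta$. Given an independent set $I$, start with $T=\emptyset$ and $X=V(H)$, and repeat the following step while $w(X)>1+\varepsilon$. Take the first $v\in X$ with $w(N_H(v)\cap X)\ge\eta$ and delete it from $X$. If $v\in I$, also add $v$ to $T$ and delete its neighbors from $X$.

At the end, $T\subseteq I\subseteq T\cup X$, the sets $T$ and $X$ are disjoint, $|T|\le s$, and $w(X)\le1+\varepsilon$. An examined vertex belongs to $I$ exactly when it belongs to the final set $T$. Hence $T$ determines the whole run, and we may write $X=X(T)$. Let $\mathcal{T}$ be the family of all sets $T$ that arise in this way.

Let $S$ contain each vertex $v$ independently with probability $nw(v)$. By (c),
$$\sum_{T\in\mathcal{T}}\Pb[T\subseteq S]\le\sum_{0\le i\le s}\frac{(nW)^i}{i!}\le e(nW)^s\le e^{\varepsilon^2n/10}.$$
For $T\in\mathcal{T}$, the variable $|S\cap X(T)|$ is independent of the event $T\subseteq S$ and has mean at most $(1+\varepsilon)n$. It therefore exceeds $(1+2\varepsilon)n$ with probability at most $e^{-\varepsilon^2n/5}$. By a union bound, with probability at least $1-e^{-\varepsilon^2n/10}\ge1-e^{-2}$ this happens for no $T\subseteq S$, in which case
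$$\alpha(H[S])\le s+(1+2\varepsilon)n\le(1+3\varepsilon)n.$$
By Chebyshev's inequality, $\big||S|-nW\big|\le\varepsilon nW$ with probability at least $1-1/(\varepsilon^2nW)\ge19/20$. Some outcome has both properties, and it is as required because $\frac{1-\varepsilon}{1+3\varepsilon}\ge1-4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We prove the statement for $M_K$, where $K$ is large. Put $k:=K-\lceil22000\log K\rceil$ and take $H$ and $w$ from Lemma~\ref{lem:split}. Then $H$ is an induced subgraph of $M_K$. Set
$$W:=a_k,\qquad\varepsilon:=k^{-1},\qquad\eta:=k^{-15},\qquad n:=k^{20}.$$
Conditions (a) and (c) of Lemma~\ref{lem:sample} hold for large $k$. If $w(X)>1+\varepsilon$, then
$$\sum_{v\in X}w(v)\,w(N_H(v)\cap X)=2e_w(X)\ge k^{-14}.$$
Since $w(X)\le k$, condition (b) holds as well. We obtain a set $S$ with $|S|\le2k^{21}\le K^{22}$ and
$$\frac{|S|}{\alpha(M_K[S])}\ge a_k-\frac{4a_k}{k}\ge a_K-\frac{K-k}{a_k}-\frac{4a_k}{k}=a_K-O\left(\frac{\log K}{\sqrt K}\right).$$
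The asymptotic formula follows from $\rho(M_K)\le a_K$ and~\eqref{eq:ak}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Squaring~\eqref{eq:lpu} as in the derivation of~\eqref{eq:ak} gives $\chi_f(\mu^k(G))^2\le\chi_f(G)^2+2k+O(\log k)$. Hence
$$\chi_f(\mu^k(G))\le\sqrt{2k}+O\left(\frac{\chi_f(G)^2+\log k}{\sqrt k}\right).$$
Since $G$ has an edge, $\mu^k(G)$ contains $M_{k+2}$. Theorem~\ref{thm:upper} therefore gives $\rho(\mu^k(G))\ge\sqrt{2k}-O(\log k/\sqrt k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

There are two obstructions, according to the size of the set $S$ attaining the Hall ratio. If $S$ is large, then the apexes of the last $\frac14\log_2k$ steps and their iterated twins are too few to matter, so these steps are wasted. If $S$ is small, then the size of its intersection with the random independent set of Construction~\ref{con:lpu} fluctuates, so the maximum of this size exceeds its mean. The following lemma deals with the second case.

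\begin{lemma}\label{lem:small}
Let $k$ be sufficiently large, let $S\subseteq V(M_k)$ and put $\alpha:=\alpha(M_k[S])$. If $\sqrt k\le\alpha\le k^{3/4}$, then $\alpha\ge|S|/a_k+10^{-6}$.
\end{lemma}

\begin{proof}
We use the random variables of Construction~\ref{con:lpu}(b). Let
$$Z:=\alpha-|J_k\cap S|,\qquad\delta:=\Ex[Z]=\alpha-\frac{|S|}{a_k}.$$
We may assume that $\delta\le1/40$. Since $0\le Z\le\alpha$, we have $\Ex[Z^2]\le\alpha\delta$, and it suffices to show that $\Ex[Z^2]\ge10^{-6}\alpha$.

Let $U:=\{j\in[k]:j\ge k/2+1\}$, so that $|U|=\lfloor k/2\rfloor$. By~\eqref{eq:ak}, we have $a_k\le2\sqrt k$, and every $j\in U$ satisfies
\begin{equation}\label{eq:range}
\frac1{2\sqrt k}\le p_j\le\frac1{\sqrt k},\qquad\Pb[\ell=j]\ge\frac1{4k},\qquad\Pb[\ell<j]\ge\frac12.
\end{equation}
For $j\in U$, define
$$S_j:=\{A\in S:\min A<j,\ j\in A\},\qquad q_j(A):=\prod_{r\in A,\,r>j}(1-p_r),$$
$$\sigma_j:=\sum_{A\in S_j}q_j(A),\qquad\tau_j:=\sum_{A\in S,\,\min A=j}q_j(A).$$
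By~\eqref{eq:adj}, the set $S_j$ is independent, so $\sigma_j\le\alpha$.

Say that $A$ \emph{survives after $j$} if $x_r=0$ for all $r\in A$ with $r>j$. This has probability $q_j(A)$. When $j\ge\max\{\ell,\min A\}$, we have $A\in J_k$ if and only if $A\cap[j]\in J_j$ and $A$ survives after $j$. Suppose that $\ell<j$, and switch $x_j$ from $0$ to $1$. Then $J_k\cap S$ gains $G_j$ vertices and loses $L_j$ vertices, where
\begin{align*}
G_j&:=|\{A\in S:\min A=j,\ A\text{ survives after }j\}|,\\
L_j&:=|\{A\in S_j:A\cap[j-1]\in J_{j-1},\ A\text{ survives after }j\}|.
\end{align*}
Thus $Z$ changes by $L_j-G_j$. Neither $G_j$ nor $L_j$ depends on $x_j$. Moreover, $G_j$ depends only on $x_{j+1},\ldots,x_k$ and has mean $\tau_j$. Put $\xi_j:=x_j-p_j$. If a random variable $F$ does not depend on $x_j$ and vanishes when $\ell\ge j$, then
\begin{equation}\label{eq:switch}
\Ex[ZF\xi_j]=p_j(1-p_j)\,\Ex[(L_j-G_j)F].
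\end{equation}

Since $Z\ge0$, the value of $Z$ at $x_j=0$ is at least $G_j-L_j$. By~\eqref{eq:marginal}, we have $\Ex[L_j\mid\ell<j]=p_j\sigma_j$. Consequently,
\begin{equation}\label{eq:tau}
\tau_j\le p_j\sigma_j+\Ex[Z\mid\ell<j,\,x_j=0]\le\frac{\alpha}{\sqrt k}+4\delta\le\frac{1.1\,\alpha}{\sqrt k}.
\end{equation}

For $i,j\in U$ with $i<j$, let $S_{ij}:=\{A\in S_i:j\in A\}$ and
$$b_{ij}:=\sum_{A\in S_{ij}}q_i(A)^2,\qquad d_{ij}:=\sum_{A\in S_{ij}}q_i(A).$$
All sums over $i<j$ below range over $U$. The first claim says that the members of $S$ contain many pairs, and the second says that these pairs are well spread.

\begin{claim}\label{cl:many}
We have $\sum_{i<j}b_{ij}\ge\alpha k^{3/2}/25000$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:many}]
For $i\in U$, the bounds~\eqref{eq:range} and~\eqref{eq:tau} give
$$\Ex[Z\mid\ell=i]=\alpha-\sigma_i-\sum_{j>i}p_j\tau_j\ge0.45\,\alpha-\sigma_i.$$
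The left sides sum to at most $4k\delta\le k/10$. As $\alpha\ge\sqrt k$ and $k$ is large, it follows that $\sum_{i\in U}\sigma_i\ge\alpha k/5$.

For $A\in S$, let $U_A:=\{i\in U:A\in S_i\}$, which is a final segment of $A$. The contribution of $A$ to $\sum_{i\in U}\sigma_i$ is $\sum_{i\in U_A}q_i(A)$. This is at most $|U_A|$, and by comparison with a geometric series it is also at most $2\sqrt k$. Since $|S|\le a_k\alpha\le2\alpha\sqrt k$, the sets with $|U_A|<\sqrt k/20$ contribute at most $\alpha k/10$ in total. Hence at least $\alpha\sqrt k/20$ sets $A\in S$ have $|U_A|\ge\sqrt k/20$.

For such a set, each of the $\lceil\sqrt k/20\rceil$ largest elements $i$ of $U_A$ satisfies $q_i(A)\ge0.95$, and these elements form at least $k/1000$ pairs. So $A$ contributes at least $0.9k/1000$ to $\sum_{i<j}b_{ij}$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:spread}
We have $\sum_{i<j}d_{ij}^2\le k\alpha^2+32k^{3/2}\,\Ex[Z^2]$.
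\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:spread}]
Given $\ell=i$, each $A\in S_{ij}$ is counted by $L_j$ with probability $q_i(A)/(1-p_j)$. Thus $\Ex[L_j-G_j\mid\ell=i]\ge d_{ij}-\tau_j$. The random variables $\one[\ell=i]\xi_j$ with $i<j$ are pairwise orthogonal. Bessel's inequality, together with~\eqref{eq:switch} and~\eqref{eq:range}, gives
$$\Ex[Z^2]\ge\sum_{i<j}\Pb[\ell=i]\,p_j(1-p_j)(d_{ij}-\tau_j)_+^2\ge\frac1{16k^{3/2}}\sum_{i<j}(d_{ij}-\tau_j)_+^2.$$
Now sum $d_{ij}^2\le2\tau_j^2+2(d_{ij}-\tau_j)_+^2$ over the at most $k^2/8$ pairs and apply~\eqref{eq:tau}.
\end{proof}

We now apply Bessel's inequality to a second family. For $i<j$ in $U$, define on the event $\ell<i$
$$Y_{ij}:=\sum_{A\in S_{ij}}q_i(A)\,\one\big[A\cap[i-1]\in J_{i-1}\big],\qquad h_{ij}:=Y_{ij}-p_id_{ij},$$
and let both variables be $0$ when $\ell\ge i$. They depend only on $\ell,x_3,\ldots,x_{i-1}$, and $\Ex[h_{ij}]=0$ by~\eqref{eq:marginal}. Dropping the non-negative cross terms in $Y_{ij}^2$ shows that $\operatorname{Var}(Y_{ij}\mid\ell<i)\ge p_ib_{ij}-p_i^2d_{ij}^2$. Hence
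\begin{equation}\label{eq:var}
\Ex[h_{ij}^2]\ge\frac12\operatorname{Var}(Y_{ij}\mid\ell<i)\ge\frac{b_{ij}}{4\sqrt k}-\frac{d_{ij}^2}{2k}.
\end{equation}

The variables $\varphi_{ij}:=h_{ij}\xi_i\xi_j$ are pairwise orthogonal. Indeed, for $(i,j)\ne(i',j')$, let $r:=\max\{j,j'\}$ if $j\ne j'$ and $r:=\max\{i,i'\}$ otherwise. Then $\varphi_{ij}\varphi_{i'j'}$ is $\xi_r$ times a variable that does not depend on $x_r$. Also,
$$\Ex[\varphi_{ij}^2]=p_i(1-p_i)p_j(1-p_j)\,\Ex[h_{ij}^2].$$
Since $G_i\xi_j$ is independent of $h_{ij}$, we have $\Ex[G_ih_{ij}\xi_j]=0$. On the event $\ell<i$, the identity $\Ex[(1-x_j)\xi_j]=-p_j(1-p_j)$ gives
$$\Ex[L_i\xi_j\mid\ell,x_3,\ldots,x_{i-1}]=-p_jY_{ij}.$$
Applying~\eqref{eq:switch} at the index $i$ with $F=h_{ij}\xi_j$, we obtain
$$\Ex[Z\varphi_{ij}]=-p_i(1-p_i)p_j\,\Ex[Y_{ij}h_{ij}]=-p_i(1-p_i)p_j\,\Ex[h_{ij}^2].$$
Bessel's inequality therefore yields
$$\Ex[Z^2]\ge\sum_{i<j}\frac{p_i(1-p_i)p_j}{1-p_j}\,\Ex[h_{ij}^2]\ge\frac1{8k}\sum_{i<j}\Ex[h_{ij}^2].$$
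Inserting~\eqref{eq:var} and the two claims, we arrive at
$$8k\,\Ex[Z^2]\ge\frac{\alpha k}{10^5}-\frac{\alpha^2}{2}-16\sqrt k\,\Ex[Z^2].$$
Since $\alpha\le k^{3/4}$, this implies $\Ex[Z^2]\ge10^{-6}\alpha$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $S\subseteq V(M_k)$ with $\rho(M_k)=|S|/\alpha$, where $\alpha:=\alpha(M_k[S])$. We distinguish three cases.

Suppose that $\alpha<\sqrt k$. As $M_k[S]$ is triangle-free, its maximum degree is at most $\alpha$, and so $|S|\le\alpha(\alpha+1)$. Hence $\rho(M_k)\le\sqrt k+1$, whereas $a_k\ge\sqrt{2k}$.

Suppose next that $\sqrt k\le\alpha\le k^{3/4}$. Lemma~\ref{lem:small} gives
$$a_k-\rho(M_k)\ge10^{-6}a_k/\alpha\ge10^{-6}k^{-1/4}.$$
In both of these cases the difference exceeds the claimed bound for large $k$.

Finally, suppose that $\alpha>k^{3/4}$, and put $t:=\lfloor\frac14\log_2k\rfloor$. Fewer than $2^t\le k^{1/4}$ vertices $A$ of $M_k$ have $\min A>k-t$. On the remaining vertices, $A\mapsto A\cap[k-t]$ is a homomorphism to $M_{k-t}$ by~\eqref{eq:adj}. These vertices thus induce a graph with fractional chromatic number at most $a_{k-t}$, and so $|S|\le a_{k-t}\alpha+k^{1/4}$. Since $a_k-a_{k-t}\ge t/a_k$, we conclude that
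$$a_k-\rho(M_k)\ge\frac{t}{a_k}-\frac1{\sqrt k}=\left(\frac1{4\sqrt2\log2}-o(1)\right)\frac{\log k}{\sqrt k}\ge\frac{\log k}{5\sqrt k}$$
for large $k$.
\end{proof}

\end{document}
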